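\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}
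\allowdisplaybreaks

\begin{document}

\title[A Short Proof of Diffusion Approximation for MVSDEs]
{A Short Proof of the Diffusion Approximation for Multi-Scale McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Hong, Li and Sun that the slow component of a fully coupled multi-scale McKean-Vlasov system converges weakly in $C([0,T];\RR^n)$ to the solution of an explicit distribution dependent equation. The main observation is that the law of the slow component, as seen by the coefficients, travels a total distance of order at most $\log(1/\ep)$. The corrector therefore need not be differentiated in the measure variable. The proof includes uniqueness for the limiting equation, gives both forms of its diffusion coefficient, and needs fewer hypotheses than the original statement.
\end{abstract}

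\subjclass[2020]{Primary 60H10; Secondary 60F17}
\keywords{Diffusion approximation; McKean-Vlasov equation; Multi-scale; Truncated corrector; Martingale problem}

\maketitle
\tableofcontents

\section{Introduction}

A drift that is large, centered and rapidly oscillating acts on a slow variable like an additional noise. Diffusion approximation makes this statement precise. Its standard proof goes back to Papanicolaou, Stroock and Varadhan \cite{PSV}: one removes the large drift with a corrector, which solves a Poisson equation, and then passes to the limit in a martingale problem. For fast diffusions on the whole space, see Pardoux and Veretennikov \cite{PV} and R\"ockner and Xie \cite{RX}.

Our subject is the McKean-Vlasov system
\begin{equation}\label{system}
\left\{\begin{aligned}
dX^\ep_t&=b(Z^\ep_t)dt+\frac1{\sqrt\ep}K(Z^\ep_t)dt+\sigma(Z^\ep_t)dW_t,&X^\ep_0&=\xi,\\
dY^\ep_t&=\frac1\ep f(Z^\ep_t)dt+\frac1{\sqrt\ep}h(Z^\ep_t)dt+\frac1{\sqrt\ep}g(Z^\ep_t)dW_t,&Y^\ep_0&=\zeta,
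\end{aligned}\right.
\end{equation}
in $\RR^n\times\RR^m$, where $Z^\ep_t=(X^\ep_t,\mu^\ep_t,Y^\ep_t)$ and $\mu^\ep_t=\sL_{X^\ep_t}$ is the law of $X^\ep_t$. Both equations are driven by the same $d$-dimensional $(\sF_t)$-Brownian motion $W$, the initial values are $\sF_0$-measurable, and $\sigma$ and $g$ may be degenerate.

Continuing the work of R\"ockner, Sun and Xie \cite{RSX} on averaging, Hong, Li and Sun \cite{HLS} identified the weak limit of $X^\ep$. They apply It\^o's formula on the Wasserstein space to the corrector $\Phi$, using two Lions derivatives and three space derivatives of $\Phi$. They then prove a fluctuation estimate, pass to a Skorohod representation, and average by time discretization. The discretization is repeated with an independent copy of the system to remove the term containing $\partial_\mu\Phi$.

Bezemek and Spiliopoulos \cite{BS} treat that term by a second, doubled Poisson equation. They obtain rates for the time marginals under ellipticity and more smoothness. Li, Wu and Xie \cite{LWX} also differentiate the corrector in the measure, in a model that involves the law of the fast component. For degenerate systems without dependence on the law, Kassing and Miwa \cite{KM} prove $C^{1,2}$ regularity of the corrector under mean-square dissipativity. Qian \cite{Qian} proves joint $C^2$ regularity under contraction of higher moments or controllability, and deduces a diffusion approximation when the limiting martingale problem is assumed to be well posed.

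We keep the classical outline of corrector, tightness and martingale problem, and shorten the proof of the theorem of \cite{HLS} at three points.

\begin{itemize}
\item \textbf{The law is a slow parameter.} Measure the distance between two laws by the uniform distance between the corresponding coefficients $K,f,g$. The curve $t\mapsto\mu^\ep_t$ then has length $O(N)$, where $N\asymp\log(1/\ep)$. The corrector truncated at time $N$ is $O(N)$-Lipschitz for this distance. Hence the motion of the law contributes $O(\sqrt\ep N^2)$ to $X^\ep$, and no Lions derivative of the corrector is needed.

\item \textbf{Averaging at a single time.} We compare $Y^\ep$ with the frozen process on the one interval $[t-\ep N,t]$. This gives the length bound above, and it is also all that the martingale problem requires. There are no correlation estimates, sums over blocks or copies of the system.

\item \textbf{Only first variations.} One estimate for a linearized equation gives the derivative bounds on the corrector and shows that the limiting drift is log-Lipschitz. This suffices for uniqueness. We need no long-time bound on third derivatives, which can indeed fail (Remark \ref{rem:C3}).
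\end{itemize}

Several ingredients are borrowed. Correctors with a finite horizon belong to the perturbed test function method of Kurtz \cite{Kurtz} and Kushner \cite{Kushner}. Comparison with a frozen process is Khasminskii's idea \cite{Kh}. Regarding the law as a time parameter is common practice, and a non-autonomous method for McKean-Vlasov averaging is developed in \cite{HLX}. Estimating the corrector through the stochastic flow follows \cite{RSX,HLS}, and the extension of dissipativity to an exponent slightly above two is also used in \cite{KM}. We use no result of these papers. The only facts quoted without proof are textbook ones.

Section 2 contains the assumptions and the theorem. In section 3 we introduce the truncated corrector, bound the length of the curve of laws and prove tightness. Section 4 completes the proof. The estimates for the fast motion are proved in the Appendix. Throughout, $\ep$ is sufficiently small. The constant $C$ may depend on the coefficients, on $T$, and on the moments of the initial values and their order, but never on $\ep$ or on a time or space variable.

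\section{Framework and main results}

We write $|\cdot|$ for Euclidean and Hilbert-Schmidt norms, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Let $\sP_2$ be the space of probability measures on $\RR^n$ with finite second moment, with the Wasserstein distance $\WW_2$. Points of $\bS=\RR^n\times\sP_2\times\RR^m$ are written $z=(\theta,y)$ with $\theta=(x,\mu)$, and
\[
|\theta-\theta'|:=|x-x'|+\WW_2(\mu,\mu'),\qquad |z-z'|:=|\theta-\theta'|+|y-y'|.
\]
Lipschitz constants $\Lip(\cdot)$ refer to these distances. The symbol $D$ stands for differentiation in $(x,y)$ only. The Lions derivative is characterized by the property that $\partial_\mu F(\sL_\eta)(\eta)$ is the Fr\'echet gradient of $\eta\mapsto F(\sL_\eta)$ on $L^2(\Omega;\RR^n)$; see \cite[Chapter 5]{CD}.

The coefficients are defined on $\bS$. The maps $b,K$ take values in $\RR^n$, the maps $f,h$ in $\RR^m$, and $\sigma,g$ in $\RR^{n\times d},\RR^{m\times d}$ respectively.

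\begin{condition}\label{A1}
All six coefficients are Lipschitz, and for some $\gamma>0$,
\begin{equation}\label{diss}
2\langle f(\theta,y)-f(\theta,y'),y-y'\rangle+|g(\theta,y)-g(\theta,y')|^2\leq-\gamma|y-y'|^2.
\end{equation}
\end{condition}

\begin{condition}\label{A2}
We have $|K|+|f|+|h|+|\sigma|\leq C(1+|y|)$, and $|g|\leq C(1+|y|^\varsigma)$ for some $\varsigma\in(0,1)$.
\end{condition}

\begin{condition}\label{A3}
Each $F\in\{K,f,g\}$ is $C^3$ in $(x,y)$, with $DF,D^2F,D^3F$ bounded on $\bS$. The derivatives $\partial_\mu F(z)(v)$, $\partial_v\partial_\mu F(z)(v)$ and $\partial_\mu\partial_\mu F(z)(v)(v')$ exist and are continuous in $(\mu,v,v')$. The first two, and the $L^2(\mu(dv'))$-norm of the third, are bounded uniformly in $(z,v)$.
\end{condition}

For $z=(\theta,y)$, let $Y^z$ solve the frozen equation
\begin{equation}\label{frozen}
dY^z_t=f(\theta,Y^z_t)dt+g(\theta,Y^z_t)dW_t,\qquad Y^z_0=y.
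\end{equation}
It has a unique invariant probability measure $\nu^\theta$ (Proposition \ref{prop:frozen}). For a function $G$ on $\bS$ we put $\overline G(\theta)=\int G(\theta,y)\nu^\theta(dy)$.

\begin{condition}\label{A4}
We have $\overline K\equiv0$.
\end{condition}

\begin{remark}
(i) These are the conditions of \cite{HLS}, except that \ref{A3} omits the five further inequalities imposed there on derivatives involving $\mu$. Since the coefficients are Lipschitz, \eqref{system} has a unique solution for square integrable initial values; see \cite[Theorem 4.21]{CD}.

(ii) By \ref{A3}, $\partial_\mu F(z)(v)$ is bounded and Lipschitz in $(\mu,v)$, uniformly in $(x,y)$. Integrating along the segment from $\eta$ to $\eta'$ in $L^2$ gives
\begin{equation}\label{taylor}
\big|F(x,\sL_{\eta'},y)-F(x,\sL_\eta,y)-\EE[\partial_\mu F(x,\sL_\eta,y)(\eta)(\eta'-\eta)]\big|\leq C\|\eta'-\eta\|_2^2.
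\end{equation}
This is all the calculus on $\sP_2$ that we shall use.
\end{remark}

\subsection{Main results}

For a fixed measure argument, the generator of \eqref{system} is $\cA_0+\ep^{-1/2}\cA_1+\ep^{-1}\cA_2$, where
\begin{align*}
\cA_0&=b\cdot\partial_x+\tfrac12\Tr[\sigma\sigma^*\partial^2_{xx}],\\
\cA_1&=K\cdot\partial_x+h\cdot\partial_y+\textstyle\sum_{i,k}(\sigma g^*)_{ik}\partial_{x_i}\partial_{y_k},\\
\cA_2&=f\cdot\partial_y+\tfrac12\Tr[gg^*\partial^2_{yy}].
\end{align*}
These operators act componentwise. Define
\[
u_t(z)=\EE K(\theta,Y^z_t),\qquad\Phi_t=\int_0^tu_s\,ds,\qquad\Phi=\int_0^\infty u_s\,ds.
\]
We show in subsection \ref{sec:poisson} that $\Phi$ solves the Poisson equation $-\cA_2\Phi=K$ and that
\[
H:=b+\cA_1\Phi,\qquad S:=\sigma+\partial_y\Phi\,g
\]
are well defined and continuous. Here $\partial_y\Phi$ is the $n\times m$ Jacobian matrix.

\begin{theorem}\label{main}
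Assume \ref{A1}--\ref{A4}. Let $T>0$, and let $\xi\in L^p(\Omega;\RR^n)$ and $\zeta\in L^{2p}(\Omega;\RR^m)$ for some $p>2$. Put $\Theta=\overline H$ and $\Sigma=(\overline{SS^*})^{1/2}$. Then the equation
\begin{equation}\label{limit}
dX_t=\Theta(X_t,\sL_{X_t})dt+\Sigma(X_t,\sL_{X_t})d\hat W_t,\qquad\sL_{X_0}=\sL_\xi,
\end{equation}
driven by an $n$-dimensional Brownian motion, has a solution with $\sup_{t\leq T}\|X_t\|_2<\infty$, and such a solution is unique in law. As $\ep\to0$, $X^\ep$ converges weakly to $X$ in $C([0,T];\RR^n)$. Moreover,
\begin{equation}\label{twoforms}
\Sigma^2=\overline{K\Phi^*+\Phi K^*+\sigma(\partial_y\Phi\,g)^*+(\partial_y\Phi\,g)\sigma^*+\sigma\sigma^*}.
\end{equation}
\end{theorem}

The case $p=9$ contains both main theorems of \cite{HLS}. Their Theorem 2.6 uses the expression \eqref{twoforms}, and their Theorem 2.8 uses $\overline{SS^*}$.

\begin{remark}\label{rem:C3}
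Proposition 3.1 in the arXiv version of \cite{HLS} states that $\Phi$ is $C^3$ in $(x,y)$. This needs more than \eqref{diss}. Take $n=m=d=1$, $b=h=\sigma=0$, $f=-y$ and $g=K=\sin y$. All the conditions of \cite{HLS} hold, with $\nu^\theta=\delta_0$. If $\Phi$ were $C^3$, with Taylor coefficients $c_j$ at $y=0$, then
\[
-\sin y=-y\Phi'+\tfrac12\sin^2y\,\Phi''=-c_1y-c_2y^2+o(y^3),
\]
which is impossible. A similar example, outside \eqref{diss}, appears in \cite[Theorem 3.3]{Qian}. Theorem \ref{main} shows that the main results of \cite{HLS} nevertheless hold as stated.
\end{remark}

\section{Truncated corrector, a priori estimates and tightness}

The assumptions of Theorem \ref{main} are in force from now on. We first collect the properties of the corrector, then bound the motion of the law, and finally remove the singular drift.

\subsection{Regularity of the corrector}\label{sec:poisson}

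We recall a classical finite-time fact; see \cite[Chapter V]{Krylov}. Suppose that the coefficients of an autonomous SDE and a test function are $C^3$, with bounded derivatives of orders one to three. Then the semigroup applied to the test function is $C^3$ in space and solves the backward Kolmogorov equation. Its derivatives of orders one to three are continuous in time and space, and on bounded time intervals they are bounded in terms of the given bounds. We apply this to the diffusion $(x,Y^z_t)$ with $\mu$ fixed. Thus
\begin{equation}\label{kolm}
\partial_tu_t=\cA_2u_t,\qquad\cA_2\Phi_t=u_t-K,
\end{equation}
and $D^3u_t$ is bounded on $\bS$ for each $t$.

The distance between laws that is relevant for us is
\[
\rho(\mu,\mu')=\max_{F\in\{K,f,g\}}\ \sup_{x,y}|F(x,\mu,y)-F(x,\mu',y)|\leq C\WW_2(\mu,\mu').
\]
We also write $\Lip_1(G)$ for the least constant $\Lambda$ such that
\[
|G(z)-G(z')|\leq\Lambda(1+|y|+|y'|)|z-z'|\quad\text{for all }z,z'\in\bS.
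\]

\begin{proposition}\label{prop:frozen}
Equation \eqref{frozen} has a unique invariant probability measure $\nu^\theta$, and each of its moments is bounded uniformly in $\theta$. For any $\theta,\theta'$ there is a coupling $(\eta,\eta')$ of $\nu^\theta$ and $\nu^{\theta'}$ such that, for all $G$ with $\Lip_1(G)<\infty$,
\begin{equation}\label{coupling}
|\overline G(\theta)-\overline G(\theta')|\leq\|G(\theta,\eta)-G(\theta',\eta')\|_2\leq C\Lip_1(G)|\theta-\theta'|.
\end{equation}
With $\beta=\gamma/8$, we have for all $t\geq0$ and all Lipschitz $G$,
\begin{gather}
|\EE G(\theta,Y^z_t)-\overline G(\theta)|\leq C\Lip(G)e^{-\beta t}(1+|y|),\label{mixing}\\
|u_t(x,\mu,y)-u_t(x,\mu',y)|\leq C\rho(\mu,\mu'),\label{urho}\\
|Du_t|+\Lip(Du_t)\leq C,\qquad|\partial_yu_t|+\Lip(\partial_yu_t)\leq Ce^{-\beta t},\label{Du}\\
\Lip\big(\overline{\cA_1\Phi_t}\big)\leq C(1+t).\label{driftlip}
\end{gather}
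\end{proposition}

The proof is given in subsection \ref{app:frozen}. Let us draw the consequences for $\Phi$. By \eqref{mixing} and \ref{A4},
\begin{equation}\label{udecay}
|u_t|\leq Ce^{-\beta t}(1+|y|).
\end{equation}
Comparing $\partial_xu_t$ with a difference quotient of step $e^{-\beta t/2}$, and using \eqref{Du}, we obtain $|\partial_xu_t|\leq Ce^{-\beta t/2}(1+|y|)$. Next, $D^2u_t$ is continuous on $\bS$. Indeed, the difference quotients of $Du_t$ are continuous by \eqref{Du}, and they converge uniformly because $D^3u_t$ is bounded.

We may now integrate in time. The functions $D\Phi_t$, $D^2\Phi_t$, $D\Phi$ and $D\partial_y\Phi$ exist and are continuous on $\bS$, and
\begin{gather}
|\Phi_t|+|\Phi|+|\partial_x\Phi|\leq C(1+|y|),\qquad|\partial_y\Phi|+\Lip(\partial_y\Phi)\leq C,\label{Phi1}\\
|D\Phi_t|+|D^2\Phi_t|\leq Ct,\label{Phi2}\\
|\cA_1(\Phi-\Phi_t)|+|\partial_y(\Phi-\Phi_t)\,g|\leq Ce^{-\beta t/2}(1+|y|^2).\label{Phi3}
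\end{gather}
Letting $t\to\infty$ in \eqref{kolm} gives $\cA_2\Phi=-K$. The functions $H$ and $S$ are continuous, and
\begin{equation}\label{HS}
|H|\leq|b|+C(1+|y|^2),\qquad|S|\leq C(1+|y|),\qquad\Lip_1(S)\leq C.
\end{equation}

\subsection{A priori estimates}

Write $\theta^\ep_t=(X^\ep_t,\mu^\ep_t)$, and set
\[
N=\lceil\beta^{-1}\log(1/\ep)\rceil,\qquad M=1+\sup_{t\leq T}\|X^\ep_t\|_p.
\]
Then $e^{-\beta N}\leq\ep$. For each $\ep$ the number $M$ is finite, since the coefficients are Lipschitz. We carry it along until Proposition \ref{prop:tight} shows that it is bounded.

The next lemma says that the fast component is close to equilibrium at each time after an initial layer. It is proved in subsection \ref{app:local}.

\begin{lemma}\label{lem:local}
For all $t\geq0$,
\begin{equation}\label{Ymom}
\Big\|\sup_{t\leq r\leq t+\ep}|Y^\ep_r|\Big\|_{2p}\leq C.
\end{equation}
If $\ep N\leq t\leq T$, $s=t-\ep N$ and $G$ is Lipschitz, then
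\begin{gather}
\Big\|\sup_{s\leq r\leq t}|\theta^\ep_r-\theta^\ep_s|\Big\|_2\leq C\sqrt\ep NM,\label{window}\\
\big\|\EE[G(Z^\ep_t)-\overline G(\theta^\ep_t)\mid\sF_s]\big\|_2\leq C\Lip(G)\sqrt\ep NM.\label{local}
\end{gather}
\end{lemma}

In particular $\|b(Z^\ep_t)\|_p\leq CM$ for $t\leq T$. We come to the key estimate.

\begin{lemma}[Length of the curve of laws]\label{lem:length}
For any $0\leq t_0<\dots<t_k\leq T$,
\[
\sum_{i=0}^{k-1}\rho(\mu^\ep_{t_i},\mu^\ep_{t_{i+1}})\leq CNM.
\]
\end{lemma}

\begin{proof}
Fix a scalar component $F$ of $K$, $f$ or $g$, a point $(x,y)$ and a time $t<T$. The function $\phi=\partial_\mu F(x,\mu^\ep_t,y)(\cdot)$ satisfies $|\phi|+\Lip(\phi)\leq C$. Apply \eqref{taylor} to $X^\ep_t$ and $X^\ep_{t+\delta}$, and let $\delta\downarrow0$ with $\ep$ fixed. The stochastic integral has conditional mean zero, $r\mapsto K(Z^\ep_r)$ is continuous in $L^1$, and $\|X^\ep_{t+\delta}-X^\ep_t\|_2^2\leq C\delta+o(\delta)$. Therefore
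\begin{equation}\label{dini}
\limsup_{\delta\downarrow0}\frac{|F(x,\mu^\ep_{t+\delta},y)-F(x,\mu^\ep_t,y)|}\delta\leq CM+\frac1{\sqrt\ep}\big|\EE\langle\phi(X^\ep_t),K(Z^\ep_t)\rangle\big|.
\end{equation}
The last expectation is always bounded by $C$. If $s=t-\ep N\geq0$, then Lemma \ref{lem:local} and $\overline K=0$ give the better bound
\[
C\|X^\ep_t-X^\ep_s\|_2\|K(Z^\ep_t)\|_2+C\big\|\EE[K(Z^\ep_t)\mid\sF_s]\big\|_2\leq C\sqrt\ep NM.
\]
Thus the left side of \eqref{dini} is at most $\ell(t):=CNM+C\ep^{-1/2}\mathbf 1_{\{t<\ep N\}}$.

A continuous function whose right Dini derivatives are bounded in absolute value by $c$ on an interval is $c$-Lipschitz there. Since the step function $\ell$ does not depend on $F,x,y$, it follows that $\rho(\mu^\ep_{t_i},\mu^\ep_{t_{i+1}})\leq C\int_{t_i}^{t_{i+1}}\ell(t)dt$. Finally, $\int_0^T\ell(t)dt\leq CNM$.
\end{proof}

\subsection{Tightness}

Define
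\begin{equation}\label{Xhat}
\hat X^\ep_t=\xi+\int_0^tH(Z^\ep_s)ds+\int_0^tS(Z^\ep_s)dW_s.
\end{equation}

\begin{proposition}\label{prop:tight}
We have $M\leq C$ and $\|\sup_{t\leq T}|X^\ep_t-\hat X^\ep_t|\|_p\leq C\ep^{1/4}$. For every sequence $\ep_j\to0$, the laws of $X^{\ep_j}$ are tight on $C([0,T];\RR^n)$.
\end{proposition}

\begin{proof}
With all integrands evaluated at $Z^\ep_s$, define a continuous process $Q$ by
\begin{equation}\label{ito}
\begin{split}
\Phi_N(Z^\ep_t)-\Phi_N(Z^\ep_0)={}&\int_0^t\big(\cA_0+\ep^{-1/2}\cA_1+\ep^{-1}\cA_2\big)\Phi_N\,ds\\
&+\int_0^t\big(\partial_x\Phi_N\,\sigma+\ep^{-1/2}\partial_y\Phi_N\,g\big)dW_s+Q_t.
\end{split}
\end{equation}
We claim that $\sup_{t\leq T}|Q_t|\leq CN^2M$ almost surely. Take a partition $(t_i)$ of $[0,t]$, and apply the ordinary It\^o formula to $\Phi_N(X^\ep_s,\mu^\ep_{t_i},Y^\ep_s)$ on $[t_i,t_{i+1}]$. Summing over $i$ gives \eqref{ito} with two changes. The derivatives of $\Phi_N$ have the measure argument $\mu^\ep_{t_i}$, and $Q_t$ is replaced by
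\[
\sum_i\big[\Phi_N(X^\ep_{t_{i+1}},\mu^\ep_{t_{i+1}},Y^\ep_{t_{i+1}})-\Phi_N(X^\ep_{t_{i+1}},\mu^\ep_{t_i},Y^\ep_{t_{i+1}})\big].
\]
By \eqref{urho} and Lemma \ref{lem:length}, this sum is bounded by $CN^2M$. Let the mesh tend to zero with $\ep$ fixed. The integrals converge in $L^1$ to those in \eqref{ito}, because $D\Phi_N$ and $D^2\Phi_N$ are bounded and continuous. This proves the claim.

Multiply \eqref{ito} by $\sqrt\ep$, use $\cA_2\Phi_N=u_N-K$, and substitute the resulting expression for $\ep^{-1/2}\int_0^tK\,ds$ into \eqref{system}. We obtain
\begin{align*}
X^\ep_t-\hat X^\ep_t={}&\sqrt\ep\big[\Phi_N(Z^\ep_0)-\Phi_N(Z^\ep_t)+Q_t\big]\\
&+\int_0^t\big[\ep^{-1/2}u_N+\cA_1(\Phi_N-\Phi)+\sqrt\ep\,\cA_0\Phi_N\big]ds\\
&+\int_0^t\big[\partial_y(\Phi_N-\Phi)\,g+\sqrt\ep\,\partial_x\Phi_N\,\sigma\big]dW_s.
\end{align*}
By \eqref{udecay}, \eqref{Phi2} and \eqref{Phi3}, both integrands are bounded by $C\sqrt\ep N(1+|b(Z^\ep_s)|+|Y^\ep_s|^2)$, whose $L^p$-norm is at most $C\sqrt\ep NM$. Covering $[0,T]$ by intervals of length $\ep$, we get from \eqref{Ymom} that
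\[
\Big\|\sup_{t\leq T}|Y^\ep_t|\Big\|_{2p}\leq C\ep^{-1/(2p)}\leq C\ep^{-1/4}.
\]
Hence \eqref{Phi1} and the Burkholder-Davis-Gundy (BDG) inequality yield
\begin{equation}\label{remainder}
\Big\|\sup_{t\leq T}|X^\ep_t-\hat X^\ep_t|\Big\|_p\leq C\ep^{1/4}+C\sqrt\ep N^2M\leq C\ep^{1/4}M.
\end{equation}

By \eqref{HS} and \eqref{Ymom}, we have $\|H(Z^\ep_s)\|_p\leq C(1+\|X^\ep_s\|_p)$ and $\|S(Z^\ep_s)\|_{2p}\leq C$. Therefore
\[
\|X^\ep_t\|_p\leq C+C\ep^{1/4}M+C\int_0^t\|X^\ep_s\|_p\,ds.
\]
Gronwall's lemma gives $M\leq C+C\ep^{1/4}M$, so $M\leq C$ for small $\ep$. It follows that $\|\hat X^\ep_t-\hat X^\ep_s\|_p\leq C|t-s|^{1/2}$. Since $p>2$ and $\hat X^\ep_0=\xi$, Kolmogorov's criterion shows that $(\hat X^\ep)$ is tight. By \eqref{remainder}, so is $(X^{\ep_j})$.
\end{proof}

\section{Proof of the main result}

The proof of Theorem \ref{main} has three steps.

\smallskip
\textbf{Step 1: The limiting coefficients.} The Poisson equation gives
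\[
\cA_2(\Phi\Phi^*)=-K\Phi^*-\Phi K^*+(\partial_y\Phi\,g)(\partial_y\Phi\,g)^*.
\]
All terms grow polynomially in $y$. It\^o's formula along a stationary solution of \eqref{frozen} therefore shows that the left side has $\nu^\theta$-mean zero. Expanding $SS^*$, we obtain \eqref{twoforms}. This is the usual computation, as in \cite[Remark 2.9]{HLS}.

Write $\Theta=\overline b+\overline{\cA_1\Phi_L}+\overline{\cA_1(\Phi-\Phi_L)}$. By \eqref{coupling}, \eqref{driftlip} and \eqref{Phi3},
\begin{equation}\label{loglip}
|\Theta(\theta)-\Theta(\theta')|\leq CL|\theta-\theta'|+Ce^{-\beta L/2}\qquad\text{for every }L\geq1.
\end{equation}
In particular, $\Theta$ is continuous and has linear growth.

We next show that $\Sigma$ is Lipschitz, by an elementary form of the Araki-Yamagami inequality \cite{AY}. With the coupling of \eqref{coupling}, put $P=S(\theta,\eta)$ and $P'=S(\theta',\eta')$. Let $e,e'$ be unit eigenvectors of $\Sigma(\theta),\Sigma(\theta')$, with eigenvalues $\lambda,\lambda'$. Since $\Sigma(\theta)^2=\EE PP^*$, we have $\|P^*e\|_2=\lambda$, and likewise $\|(P')^*e'\|_2=\lambda'$. Moreover,
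\begin{align*}
(\lambda+\lambda')\langle e,(\Sigma(\theta)-\Sigma(\theta'))e'\rangle
&=\langle e,(\Sigma(\theta)^2-\Sigma(\theta')^2)e'\rangle\\
&=\EE\langle P^*e,(P-P')^*e'\rangle+\EE\langle(P-P')^*e,(P')^*e'\rangle.
\end{align*}
Hence $|\langle e,(\Sigma(\theta)-\Sigma(\theta'))e'\rangle|\leq\|P-P'\|_2$; when $\lambda=\lambda'=0$ the left side vanishes. Let $e$ and $e'$ run through orthonormal eigenbases. By \eqref{coupling} and \eqref{HS},
\begin{equation}\label{sigmalip}
|\Sigma(\theta)-\Sigma(\theta')|\leq n\|P-P'\|_2\leq C|\theta-\theta'|.
\end{equation}

\smallskip
\textbf{Step 2: Uniqueness.} We use an argument of Osgood type. Given a continuous curve $(\mu_t)$ in $\sP_2$, consider the ordinary SDE
\begin{equation}\label{ordinary}
dX_t=\Theta(X_t,\mu_t)dt+\Sigma(X_t,\mu_t)d\hat W_t.
\end{equation}
Let $X,X'$ solve it for two curves $\mu,\mu'$, with the same Brownian motion and the same initial value in $L^2$. Put $\psi(t)=\EE|X_t-X'_t|^2$, and suppose that
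\begin{equation}\label{dominated}
\WW_2(\mu_t,\mu'_t)^2\leq\psi(t)\qquad\text{for }t\leq T.
\end{equation}
By It\^o's formula, \eqref{loglip} and \eqref{sigmalip}, there is a constant $C_1$ such that for all $L\geq1$,
\[
\psi(t)\leq C_1e^{-\beta L}+C_1L\int_0^t\psi(s)ds,\qquad\text{and hence}\qquad\psi(t)\leq C_1e^{(C_1t-\beta)L}.
\]
Letting $L\to\infty$ shows that $\psi=0$ on $[0,\beta/(2C_1)]$. Repeating this on successive intervals gives $X=X'$ on $[0,T]$.

The case $\mu=\mu'$ is pathwise uniqueness for \eqref{ordinary}. Now take two solutions of \eqref{limit}. Each solves \eqref{ordinary} for its own curve of marginals, which is continuous by linear growth. By the Yamada-Watanabe theorem \cite[Section 5.3]{KS}, weak existence and pathwise uniqueness imply strong existence and uniqueness in law. We may thus realize both solutions with the same Brownian motion and initial value, without changing their laws. Then \eqref{dominated} holds, so the two laws agree.

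\smallskip
\textbf{Step 3: Identification of the limit.} By Proposition \ref{prop:tight} and Step 2, it remains to show that if $X^\ep$ converges weakly to $X$ along a sequence $\ep\to0$, then $X$ solves \eqref{limit}. Put $\mu_r=\sL_{X_r}$. Since $M\leq C$ and $p>2$, we have $\sup_{r\leq T}\|X_r\|_p\leq C$ and $\WW_2(\mu^\ep_r,\mu_r)\to0$ for every $r$.

Fix $s<r\leq T$ and a bounded continuous functional $\Psi\geq0$ of the path up to time $s$. We claim that
\begin{equation}\label{onetime}
\EE[\Psi(X^\ep)G(Z^\ep_r)]\longrightarrow\EE[\Psi(X)\overline G(X_r,\mu_r)]
\end{equation}
for every continuous $G:\bS\to\RR$ with $\sup_\ep\|G(Z^\ep_r)\|_2<\infty$. First let $G$ be bounded and Lipschitz. For small $\ep$ we have $r-\ep N\geq s$, so by \eqref{local} the left side equals $\EE[\Psi(X^\ep)\overline G(\theta^\ep_r)]+o(1)$. As $\overline G$ is bounded and Lipschitz, \eqref{onetime} follows. Both sides of \eqref{onetime} are integrals of $G$ against finite measures on $\bS$, and we have just shown that these measures converge weakly. The general case follows by uniform integrability.

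Let $\varphi\in C_c^\infty(\RR^n)$, and take
\[
G(z)=\langle\nabla\varphi(x),H(z)\rangle+\tfrac12\Tr[\nabla^2\varphi(x)SS^*(z)].
\]
The variables $H(Z^\ep_r)$ and $SS^*(Z^\ep_r)$ are bounded in $L^2$, uniformly in $\ep$ and $r\leq T$. Apply It\^o's formula to $\varphi(\hat X^\ep)$, and then replace $\hat X^\ep$ by $X^\ep$ using Proposition \ref{prop:tight}. For $s<t\leq T$ this gives
\[
\EE\Big[\Psi(X^\ep)\Big(\varphi(X^\ep_t)-\varphi(X^\ep_s)-\int_s^tG(Z^\ep_r)dr\Big)\Big]=O(\ep^{1/4}).
\]
By \eqref{onetime} and dominated convergence in $r$, the process
\[
\varphi(X_t)-\int_0^t\Big(\langle\nabla\varphi(X_r),\Theta(X_r,\mu_r)\rangle+\tfrac12\Tr[\nabla^2\varphi(X_r)\Sigma^2(X_r,\mu_r)]\Big)dr
\]
is a martingale in the filtration of $X$. A solution of this martingale problem is a weak solution of \eqref{ordinary}; see \cite[Section 5.4]{KS}. Since $\mu_r=\sL_{X_r}$ and $\mu_0=\sL_\xi$, the process $X$ solves \eqref{limit}. This proves the theorem.\qed

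\section{Appendix}

The arguments below use only the assumptions, \eqref{taylor}, and the classical facts recalled at the start of subsection \ref{sec:poisson}.

\subsection{A linear estimate}

For a process $\Xi$ and an integer $k\geq0$, write
\[
[\Xi]_{q,k}=\Big\|\sup_{k\leq t\leq k+1}|\Xi_t|\Big\|_q.
\]
Differentiating \eqref{diss} shows that, for some $C_0$, the linear maps $A=\partial_yf(z)$ and $B=\partial_yg(z)$ satisfy
\begin{equation}\label{AB}
|Aw|+|Bw|\leq C_0|w|,\qquad2\langle Aw,w\rangle+|Bw|^2\leq-\gamma|w|^2,\qquad w\in\RR^m.
\end{equation}
These conditions are convex in $(A,B)$. Averaging the derivatives over the segment from $y'$ to $y$, we can therefore write
\begin{equation}\label{segment}
f(\theta,y)-f(\theta,y')=A(y-y'),\qquad g(\theta,y)-g(\theta,y')=B(y-y'),
\end{equation}
again with \eqref{AB}.

\begin{lemma}\label{lem:linear}
There is $q_0>2$ with the following property. Let $A,B,a,c$ be progressively measurable processes, with $(A_t,B_t)$ satisfying \eqref{AB}, and let
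\[
d\Xi_t=(A_t\Xi_t+a_t)dt+(B_t\Xi_t+c_t)dW_t.
\]
Then for $1\leq q\leq q_0$ and $k\geq0$,
\[
[\Xi]_{q,k}\leq Ce^{-2\beta k}\|\Xi_0\|_q+C\sum_{j=0}^ke^{-2\beta(k-j)}\big[|a|+|c|\big]_{q,j}.
\]
\end{lemma}

\begin{proof}
Choose $q_0>2$ with $(q_0-2)C_0^2\leq\gamma/2$. On an interval $[s,t]$ where $a=c=0$, the drift of $|\Xi|^{q_0}$ is at most
\[
\tfrac{q_0}2|\Xi|^{q_0-2}\big(2\langle A\Xi,\Xi\rangle+(q_0-1)|B\Xi|^2\big)\leq-2\beta q_0|\Xi|^{q_0}.
\]
Hence $\EE[|\Xi_t|^{q_0}\mid\sF_s]\leq e^{-2\beta q_0(t-s)}|\Xi_s|^{q_0}$, and the conditional Jensen inequality gives
\begin{equation}\label{contract}
\|\Xi_t\|_q\leq e^{-2\beta(t-s)}\|\Xi_s\|_q.
\end{equation}
For general $a,c$, with suprema taken over $[s,s+\delta]$ and $\delta\leq1$, the BDG inequality gives
\[
\big\|\sup|\Xi|\big\|_q\leq\|\Xi_s\|_q+C\sqrt\delta\,\big\|\sup(|\Xi|+|a|+|c|)\big\|_q.
\]
This includes $q=1$. After stopping, we can absorb the term $\sup|\Xi|$ on the right for a small fixed $\delta$. Iterating over a unit interval yields
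\begin{equation}\label{unit}
[\Xi]_{q,k}\leq C\|\Xi_k\|_q+C\big[|a|+|c|\big]_{q,k}.
\end{equation}
By linearity, $\Xi$ is the sum of the unforced solution started from $\Xi_0$ and, for each $j$, the solution started from zero and forced only during $[j,j+1]$. Apply \eqref{contract} and \eqref{unit} to each summand.
\end{proof}

\subsection{Proof of Proposition \ref{prop:frozen}}\label{app:frozen}

We proceed in three steps.

\smallskip
\textbf{Step 1: Moments and contraction.} Let $r\geq2$. By \eqref{diss} with $y'=0$ and by \ref{A2}, we have for all small $\delta\geq0$,
\[
2\langle f+\delta h,y\rangle+(r-1)|g|^2\leq-\tfrac\gamma2|y|^2+C_r.
\]
It\^o's formula therefore gives
\begin{equation}\label{moments}
\EE|Y_t|^r\leq e^{-\beta t}\EE|Y_0|^r+C_r,
\end{equation}
both for $Y_t=Y^z_t$ (take $\delta=0$) and for $Y_t=Y^\ep_{\ep t}$ (take $\delta=\sqrt\ep$). With \ref{A2} and the BDG inequality, it follows that $[Y^z]_{2,k}\leq C(1+|y|)$.

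By \eqref{segment}, Lemma \ref{lem:linear} applies to $Y^z-Y^{z'}$ with $|a|+|c|\leq C|x-x'|+2\rho(\mu,\mu')$. Thus
\begin{equation}\label{sync}
[Y^z-Y^{z'}]_{q_0,k}\leq C\big(|x-x'|+\rho(\mu,\mu')+e^{-\beta k}|y-y'|\big),
\end{equation}
which proves \eqref{urho}. An invariant measure $\nu^\theta$ exists by \eqref{moments} and the Krylov-Bogoliubov theorem. By \eqref{sync}, $Y^z_t$ converges in law to $\nu^\theta$ for every $y$. So $\nu^\theta$ is unique, and its $r$-th moment is at most $C_r$. Taking $\theta'=\theta$ in \eqref{sync} and integrating in $y'$ against $\nu^\theta$ gives \eqref{mixing}.

Let $(\eta,\eta')$ be a limit point in law of $(Y_t^{(\theta,0)},Y_t^{(\theta',0)})$ as $t\to\infty$. By \eqref{sync} and Fatou's lemma, $\|\eta-\eta'\|_{q_0}\leq C|\theta-\theta'|$. Since $q_0>2$ and $\eta,\eta'$ have bounded moments of all orders, H\"older's inequality gives \eqref{coupling}.

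\smallskip
\textbf{Step 2: $DF$ is Lipschitz on $\bS$ for $F=K,f,g$.} Only the dependence on $\mu$ needs proof, since \ref{A3} assumes no mixed derivative. We use the classical doubling argument of Marchaud. Fix $\eta,\chi\in L^2$ with $\|\chi\|_2=1$, a point $(x,y)$ and a unit vector $(v,w)$. Put
\[
\psi_\tau(s)=F(x+sv,\sL_{\eta+\tau\chi},y+sw),\qquad\pi_\tau=\frac{\psi_\tau'(0)-\psi_0'(0)}\tau\quad(\tau>0).
\]
The function $\omega=\psi_{2\tau}-2\psi_\tau+\psi_0$ satisfies $|\omega|\leq C\tau^2$ by \eqref{taylor}, and $|\omega'''|\leq C$. A central difference of step $s=\tau^{2/3}$ gives $|\omega'(0)|\leq C(\tau^2/s+s^2)\leq C\tau^{4/3}$. In other words, $|\pi_{2\tau}-\pi_\tau|\leq C\tau^{1/3}$. For $\tau\geq1$ we have $|\pi_\tau|\leq C$, because $DF$ is bounded. Summing a geometric series extends this bound to all $\tau>0$. Taking for $(\eta,\eta+\tau\chi)$ an optimal coupling of two given measures proves the assertion.

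\smallskip
\textbf{Step 3: The linearized equation.} Fix $(v,w)\in\RR^n\times\RR^m$ and $\kappa\in\{0,1\}$. With all coefficients evaluated at $(\theta,Y^z_t)$, let $J=(U,V)$ solve
\begin{equation}\label{tangent}
\left\{\begin{aligned}
dU_t&=\kappa K\,dt+\kappa\sigma\,dW_t,&U_0&=v,\\
dV_t&=(Df\,J_t+\kappa h)dt+(Dg\,J_t)dW_t,&V_0&=w,
\end{aligned}\right.
\end{equation}
and put $\Gamma_t(z)=\EE[DK(\theta,Y^z_t)J_t]$. For $\kappa=0$, $J$ is the first variation of the frozen flow. The terms with $\kappa$ describe the linear response to the perturbation $\cA_1$. We claim that
\begin{equation}\label{response}
\Gamma_t(z)=Du_t(z)(v,w)+\kappa\int_0^t\EE(\cA_1u_{t-s})(\theta,Y^z_s)ds.
\end{equation}
Work with one component of $u$. Differentiating \eqref{kolm} in a constant direction $e\in\RR^{n+m}$ gives
\[
(\partial_t-\cA_2)(Du\,e)=\partial_yu\,(Df\,e)+\Tr[(Dg\,e)g^*\partial^2_{yy}u].
\]
In It\^o's formula for $s\mapsto Du_{t-s}(\theta,Y^z_s)J_s$, the first factor therefore contributes the drift
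\[
-\partial_yu\,(Df\,J)-\Tr[(Dg\,J)g^*\partial^2_{yy}u].
\]
The second factor and the covariation contribute
\[
\kappa\,\partial_xu\,K+\partial_yu\,(Df\,J+\kappa h)+\kappa\sum_{i,k}(\sigma g^*)_{ik}\partial_{x_i}\partial_{y_k}u+\Tr[(Dg\,J)g^*\partial^2_{yy}u].
\]
The sum is $\kappa\cA_1u_{t-s}$. Since $Y^z$ and $J$ have moments of all orders on $[0,t]$, we may take expectations, and \eqref{response} follows.

It remains to estimate $\Gamma_t$. Let primes refer to a second point $z'$, with the same $v,w,\kappa$, and set
\[
\lambda_k=|v|+e^{-\beta k}|w|+\kappa(1+k)(1+|y|+|y'|),\qquad\Delta_t=|\theta-\theta'|+|Y^z_t-Y^{z'}_t|.
\]
Then $\sum_{j\leq k}e^{-2\beta(k-j)}\lambda_j\leq C\lambda_k$, and $[\Delta]_{2,k}\leq C|z-z'|$ by \eqref{sync}. The first line of \eqref{tangent} and the BDG inequality give
\[
[U]_{2,k}+[U']_{2,k}\leq C\lambda_k,\qquad[U-U']_{2,k}\leq C\kappa(1+k)|z-z'|.
\]
Apply Lemma \ref{lem:linear} to $V$ and to $V'$ with $q=2$, $A=\partial_yf$ and $B=\partial_yg$. This yields $[J]_{2,k}+[J']_{2,k}\leq C\lambda_k$. The difference $V-V'$ starts from zero and solves an equation with the same $A,B$ as $V$. By Step 2, its forcing terms satisfy
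\[
|a|+|c|\leq C|U-U'|+C\Delta\,(\kappa+|J'|).
\]
The Cauchy-Schwarz inequality gives $[|a|+|c|]_{1,k}\leq C\lambda_k|z-z'|$. Lemma \ref{lem:linear} with $q=1$ then shows that $[J-J']_{1,k}\leq C\lambda_k|z-z'|$. As $DK$ is bounded and Lipschitz, we conclude that for $k\leq t\leq k+1$,
\[
|\Gamma_t(z)|\leq C\lambda_k,\qquad|\Gamma_t(z)-\Gamma_t(z')|\leq C\|J_t-J'_t\|_1+C\|\Delta_t\|_2\|J'_t\|_2\leq C\lambda_k|z-z'|.
\]

For $\kappa=0$, these bounds and \eqref{response} give \eqref{Du}; take $v=0$ for its second half. For $\kappa=1$ and $(v,w)=0$, they give $\Lip_1(\Gamma_t)\leq C(1+t)$. In this case \eqref{response} and the invariance of $\nu^\theta$ show that $\overline{\Gamma_t}=\overline{\cA_1\Phi_t}$. Hence \eqref{driftlip} follows from \eqref{coupling}.\qed

\subsection{Proof of Lemma \ref{lem:local}}\label{app:local}

By \eqref{moments}, $\sup_{t\geq0}\|Y^\ep_t\|_{2p}\leq C$. Condition \ref{A2} and the BDG inequality on an interval of length $\ep$ then give \eqref{Ymom}. From the slow equation,
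\[
\Big\|\sup_{s\leq r\leq t}|X^\ep_r-X^\ep_s|\Big\|_2\leq C\big(\ep NM+\sqrt\ep N+\sqrt{\ep N}\big).
\]
Since $\WW_2(\mu^\ep_r,\mu^\ep_s)\leq\|X^\ep_r-X^\ep_s\|_2$, this proves \eqref{window}.

Let $\tilde Y$ solve \eqref{frozen} with $z=Z^\ep_s$, driven by the Brownian motion $r\mapsto\ep^{-1/2}(W_{s+\ep r}-W_s)$. By \eqref{segment}, Lemma \ref{lem:linear} applies to $\Xi_r=Y^\ep_{s+\ep r}-\tilde Y_r$ in the filtration $(\sF_{s+\ep r})_{r\geq0}$. Here $\Xi_0=0$ and
\[
|a_r|+|c_r|\leq C|\theta^\ep_{s+\ep r}-\theta^\ep_s|+C\sqrt\ep\,(1+|Y^\ep_{s+\ep r}|).
\]
Taking $q=2$ and $k=N-1$, and using \eqref{Ymom} and \eqref{window}, we get $\|Y^\ep_t-\tilde Y_N\|_2\leq C\sqrt\ep NM$. Together with \eqref{window} and \eqref{coupling}, this gives
\[
\|G(Z^\ep_t)-G(\theta^\ep_s,\tilde Y_N)\|_2+\|\overline G(\theta^\ep_t)-\overline G(\theta^\ep_s)\|_2\leq C\Lip(G)\sqrt\ep NM.
\]
The Brownian motion driving $\tilde Y$ is independent of $\sF_s$. So \eqref{mixing} and $e^{-\beta N}\leq\ep$ give
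\[
\big|\EE[G(\theta^\ep_s,\tilde Y_N)\mid\sF_s]-\overline G(\theta^\ep_s)\big|\leq C\Lip(G)\,\ep\,(1+|Y^\ep_s|).
\]
The last two estimates prove \eqref{local}.\qed

\end{document}
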